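# On the central path of Hankel semidefinite optimization: polynomial-size descriptions and exact feasibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact computation for semidefinite optimization problems whose blocks are Hankel matrices or Gram matrices of univariate polynomials. The number and the sizes of the blocks are unrestricted. We prove that central solutions and their limit point can be approximated to doubly exponential accuracy by arithmetic circuits of polynomial size. No strict complementarity, nondegeneracy, or bound on the singularity degree is assumed. It follows that exact feasibility, and the sign of a polynomial at the limit point, can be decided in $\mathbf{NP}^{\mathrm{PosSLP}}\cap\mathbf{coNP}^{\mathrm{PosSLP}}$. For this class, the real numbers in Ramana's certificates can therefore be replaced by polynomially many bits, and feasibility is in $\mathbf{NP}$ if and only if PosSLP is.

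## 1. Introduction

This paper asks how succinctly the solutions of a semidefinite optimization (SDO) problem can be described. Ramana [12] proved that feasibility and infeasibility have short certificates consisting of real numbers. With integer data, these numbers may have exponential algebraic degree and exponential bit length. Pataki and Touzov [10] asked whether such solutions can still be represented in polynomial space. We consider the following version of their question.

**Problem 1.1.** Find certificates of feasibility and infeasibility that have polynomial bit length and can be checked with polynomially many arithmetic operations and comparisons.

Let $\mathbb S$ be the space of real symmetric $n\times n$ matrices with a prescribed block diagonal pattern, and let $\langle X,S\rangle=\operatorname{tr}(XS)$. The $j$th block of $X$ is denoted by $X_j$, and its size by $n_j$. Given $C,A^1,\dots,A^m\in\mathbb S$ and $b\in\mathbb R^m$, consider

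$$
\begin{aligned}
&(\mathrm P)\qquad \inf\{\langle C,X\rangle \mid \langle A^i,X\rangle=b_i,\ i=1,\dots,m,\ X\succeq0\},\\
&(\mathrm D)\qquad \sup\Big\{b^Ty \mid \textstyle\sum_i y_iA^i+S=C,\ S\succeq0\Big\}.
\end{aligned}
$$

A feasible triple $(X,y,S)$ is *strictly feasible* if $X,S\succ0$. Our statements about the central path require the usual hypothesis.

**Assumption 1.2.** There is a strictly feasible triple, and $A^1,\dots,A^m$ are linearly independent.

For each $\mu>0$ there is then a unique feasible triple $(X(\mu),y(\mu),S(\mu))$ with $X(\mu)S(\mu)=\mu I$, called a *central solution*. As $\mu\downarrow0$, it converges to an optimal solution $(X^{**},y^{**},S^{**})$; see [4, 7]. Basu and Mohammad-Nezhad [4] describe this limit point by a real univariate representation, with complexity $2^{O(m+n^2)}$. We obtain descriptions of polynomial size for the following class.

**Definition 1.3.** A matrix is *Hankel* if it is constant along its antidiagonals. Block $j$ is a *moment block* if the equations of (P) include those stating that $X_j$ is Hankel. It is a *Gram block* if $C_j,A^1_j,\dots,A^m_j$ are Hankel. We call (P)–(D) a *Hankel problem* if every block is of one of these two kinds. The constraints of (P) are then called a *Hankel system*.

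**Example 1.4.** Consider a linear semi-infinite system
$$
\sum_i x_i\,a_{ji}(t)\ge b_j(t)\qquad\text{for all } t\in[\alpha_j,\beta_j],\quad j=1,\dots,k,
$$
where $a_{ji},b_j$ are polynomials given by their lists of coefficients. Substitute $t=(\alpha_j+\beta_jT^2)/(1+T^2)$ and clear denominators. Each constraint then says that a polynomial in $T$ is a sum of squares, and this is expressed by a Gram block. Free variables are differences of blocks of size one.

Dually, the class contains systems of Hankel linear matrix inequalities and univariate moment problems. The half-angle substitution adds nonnegative trigonometric polynomials and Toeplitz inequalities. Every symmetric matrix of size at most two is Hankel, so linear and second-order conic optimization are included as well.

The class cannot be reduced to small blocks by lifting. Averkov [2] showed that every semidefinite lift of the cone of nonnegative univariate polynomials of degree $2d$ has a block of size at least $d+1$. ∎

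**Contribution.** A *circuit* is a straight-line program over $+,-,\times,\div$ that starts from the constant $1$ and its inputs, if it has any. Its *size* is the number of operations. PosSLP [1] is the problem of deciding whether a division-free circuit without inputs computes a positive integer.

For $X\succ0$, we measure relative error by $\operatorname{err}(Y,X):=\|X^{-1/2}YX^{-1/2}-I\|$.

**Theorem 1.5.** *Consider a Hankel problem with real data that satisfies Assumption 1.2. Let $\mu>0$ and $0<\epsilon\le1/4$, and suppose that the eigenvalues of $X(\mu)$ and $S(\mu)$ lie in $[1/\kappa,\kappa]$, where $\kappa\ge4$. Then there is a circuit of size*
$$
\operatorname{poly}\big(n,\ \log\log\kappa,\ \log\log(1/\epsilon)\big)
$$
*which, on input the data and $\mu$, outputs a strictly feasible triple $(X,y,S)$ with $\operatorname{err}(X,X(\mu))\le\epsilon$ and $\operatorname{err}(S,S(\mu))\le\epsilon$.*

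The circuit depends on the instance, but the polynomial does not. The main point is the double logarithm of $\kappa$, since exact decisions involve doubly exponential values of $\kappa$. In the next two theorems, the data are integers, written in binary or given by division-free circuits, and $L$ is the total input length.

**Theorem 1.6.** *Consider a Hankel problem with integer data that satisfies Assumption 1.2.*

1. *For every $k\ge1$, some circuit without inputs of size $\operatorname{poly}(L,k)$ outputs a strictly feasible rational triple within distance $2^{-2^k}$ of $(X^{**},y^{**},S^{**})$.*
2. *Let the input also contain a division-free circuit for a polynomial $f$. Deciding whether $f(X^{**},y^{**},S^{**})$ has a prescribed sign is in $\mathbf{NP}^{\mathrm{PosSLP}}\cap\mathbf{coNP}^{\mathrm{PosSLP}}$.*

Part 2 covers exact comparison of the optimal value with a rational number, the ranks of $X^{**}$ and $S^{**}$, and strict complementarity of the limit point. The next result solves Problem 1.1 for Hankel systems. It does not use Assumption 1.2.

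**Theorem 1.7.** *Feasibility of Hankel systems with integer data is in*
$$
\mathbf{NP}^{\mathrm{PosSLP}}\cap\mathbf{coNP}^{\mathrm{PosSLP}}.
$$
*It is in $\mathbf{NP}$ if and only if PosSLP is in $\mathbf{NP}$. If a Hankel system has a positive definite solution, then it has a rational positive definite solution computed by a circuit without inputs of size $\operatorname{poly}(L)$.*

We do not solve Problem 1.1 for arbitrary SDO, and we do not give a polynomial-time method for finding the circuits.

**Related work.** The exact algorithm of Porkolab and Khachiyan [11] is polynomial when $m$ or $n$ is fixed. Henrion, Naldi and Safey El Din [5] gave an algebraic algorithm for Hankel pencils under genericity assumptions. Pataki and Touzov [10] showed that Khachiyan-type growth of solutions already occurs in the SDO problems that come from minimizing a univariate polynomial.

In the Turing model, Tarasov and Vyalyi [14] reduced the comparison of numbers given by circuits to semidefinite feasibility. The best upper bound we know of in the literature, for Hankel systems as for general ones, is in a recent preprint of Meiburg [9]. It is $\mathbf{BPP}^{\mathbf C_2\mathbf P}\subseteq\mathbf C_3\mathbf P$, where $\mathbf C_k\mathbf P$ is the $k$th level of the counting hierarchy. That preprint obtains the class in Theorem 1.7 for a special case that becomes a linear program over algebraic numbers, and shows that this class lies in $\mathbf C_2\mathbf P$. Combined with it, Theorem 1.7 places Hankel feasibility in the second level.

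Newton's method is a standard way to produce exponentially many digits with a small circuit [1]. The difficulty here is to reach its region of convergence. We do so by crossing long ranges of scales quickly and slowing down at polynomially many exceptional ones. This strategy goes back to the method of Vavasis and Ye [15] for linear optimization. To cross a range, we compute an approximate infinitesimal symmetry of the constraints by least squares. Recovering hidden coordinates from a Lie algebra of exact symmetries is an idea used by Kayal [6] for polynomial equivalence.

**Organization of the paper.** Section 2 collects standard facts. Section 3.1 shows that a rescaled subspace is almost invariant outside a few exceptional scales. Section 3.2 uses this to locate the nodes of a quadrature rule. Sections 3.3–3.5 prove the three theorems, and Section 4 discusses what remains open.

**Notation.** Logarithms are to base two. We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $\|\cdot\|_2$ for the operator norm. Each occurrence of $\operatorname{poly}$ stands for a fixed polynomial. The orthogonal projector onto a subspace $\mathcal L$ is $\Pi_{\mathcal L}$, and $\operatorname{ev}_t$ is evaluation of a polynomial at $t$.

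## 2. Background

### 2.1. Arithmetic circuits

Our circuits only have to work on the given input. Thus any discrete choice of polynomial length, such as a sequence of pivots, can be built into the circuit. We use three elementary facts.

- **(C1)** For integers $a,e$, the number $a2^e$ has a circuit of size $O(\log(2+|a|)+\log(2+|e|))$.
- **(C2)** Once the entries of a matrix have been computed, a number of further operations polynomial in its dimensions gives bases of its kernel and image, orthogonal projectors, and solutions of linear or least squares systems. The same holds for the factorization $U\Lambda U^T$ of a positive definite matrix, with $U$ unit triangular and $\Lambda$ diagonal.
- **(C3)** For a circuit without inputs, a polynomial-time machine with a PosSLP oracle can detect division by zero and find the sign of every gate. It suffices to keep numerators and denominators separately [1].

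### 2.2. Real algebraic geometry

**Proposition 2.1.** *Let $Y\subseteq\mathbb R$ be defined by a first-order formula of length $L$ with at most two blocks of quantifiers, whose polynomials are given by division-free circuits. Every nonzero boundary point $a$ of $Y$ satisfies*
$$
2^{-2^{\operatorname{poly}(L)}}\le|a|\le2^{2^{\operatorname{poly}(L)}}.
$$

*Proof.* Add a variable for each gate to the innermost block, so that all degrees are at most two. Quantifier elimination [3, Theorem 14.16] describes $Y$ by univariate integer polynomials of degree and bit size $2^{\operatorname{poly}(L)}$. A boundary point is a root of a nonzero one of them, and Cauchy's bounds apply. ∎

The condition $X\succeq0$ can be written in such a formula through the signs of the coefficients of the characteristic polynomial. These coefficients have division-free circuits of polynomial size.

### 2.3. Quadrature and local convergence

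The following is the classical Gaussian quadrature theorem; see [13, Chapter 9].

**Proposition 2.2.** *Let $M\succ0$ be a Hankel matrix of size $k$, and let $v(T)=(1,T,\dots,T^{k-1})^T$. Then $M=\sum_{i=1}^k w_i\,v(t_i)v(t_i)^T$ for some real nodes $t_i$ and weights $w_i>0$.*

We also need the quadratic convergence of Newton's method, in a form that is free of condition numbers.

**Lemma 2.3.** *Under Assumption 1.2, let $Y\in\mathbb S$ satisfy $e:=\operatorname{err}(Y,X(\mu))\le1/10$. The linear equations of (P) and (D), together with*
$$
S^++\mu Y^{-1}X^+Y^{-1}=2\mu Y^{-1},
$$
*have a unique solution $(X^+,y^+,S^+)$. It is strictly feasible, and both $\operatorname{err}(X^+,X(\mu))$ and $\operatorname{err}(S^+,S(\mu))$ are at most $2e^2$.*

*Proof.* Relative errors are invariant under congruence. We may therefore apply $X\mapsto Y^{-1/2}XY^{-1/2}$ and $S\mapsto\mu^{-1}Y^{1/2}SY^{1/2}$, and assume $Y=I$ and $\mu=1$. The added equation becomes $X^++S^+=2I$. The directions of the primal and dual affine spaces are orthogonal complements, so the solution exists and is unique.

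Write $X=X(\mu)$, so that $S(\mu)=X^{-1}$ and $e=\|X^{-1}-I\|$. The matrices $X^+-X$ and $S^+-X^{-1}$ are orthogonal, and their sum is $-X(X^{-1}-I)^2$. Hence each has norm at most $e^2/(1-e)$. Passing to relative errors multiplies this bound by at most $1/(1-e)$. Errors smaller than one imply positive definiteness. ∎

## 3. On a succinct description of the central path

In every block of a Hankel problem, one of $X_j(\mu)$ and $S_j(\mu)$ is Hankel, and Proposition 2.2 describes it by nodes and weights. We will need the weights only up to a factor of two, so they can be built into the circuit. The nodes may be needed to exponentially many digits, and they have to be computed.

We do not follow the central path to find them. We shrink intervals around the nodes of the one central solution that we want, at rates that are built into the circuit.

### 3.1. Almost invariant subspaces

For a linear operator $A$ and a subspace $\mathcal L$ of $\mathbb R^q$, define
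$$
\omega(A,\mathcal L):=\|(I-\Pi_{\mathcal L})A\Pi_{\mathcal L}\|.
$$
This is a seminorm in $A$, and it vanishes exactly when $A\mathcal L\subseteq\mathcal L$. For every vector $z$ and every invertible $B$,
$$
\operatorname{dist}(Az,\mathcal L)\le\|A\|_2\operatorname{dist}(z,\mathcal L)+\omega(A,\mathcal L)\|z\|,\tag{3.1}
$$
$$
\omega(BAB^{-1},B\mathcal L)\le\|B\|_2\|B^{-1}\|_2\,\omega(A,\mathcal L).\tag{3.2}
$$
Inequality (3.2) follows from $(I-\Pi_{B\mathcal L})B\Pi_{\mathcal L}=0$ and $(I-\Pi_{\mathcal L})B^{-1}\Pi_{B\mathcal L}=0$.

**Lemma 3.1.** *Let $\mathcal L\subseteq\mathbb R^q$ be a subspace. Let $H$ be a diagonal matrix whose entries are fractions in $[-d,d]$ with denominators at most $d$. There is a set $Z$ of at most $4qd^3+2$ real numbers such that, for all $s\in\mathbb R$,*
$$
\omega(H,2^{sH}\mathcal L)\le2qd\cdot2^{-\operatorname{dist}(s,Z)/(2d^2)}.
$$

*Proof.* Put $\delta=d^{-2}$. Distinct entries of $H$ differ by at least $\delta$. Let $p_J$ be the Plücker coordinates of $\mathcal L$, and put $h_J=\sum_{e\in J}H_{ee}$. The Plücker coordinates of $2^{sH}\mathcal L$ are $2^{sh_J}p_J$. The function
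$$
\psi(s):=\max_{J:\,p_J\ne0}\big(\log|p_J|+sh_J\big)
$$
is convex and piecewise linear, with slopes in $[-qd,qd]$.

Let $Z$ consist of $0$ and those of the numbers $\inf\{s\mid\psi'_+(s)\ge\ell\}$, $\ell\in\frac\delta2\mathbb Z$, that are finite. This set has the stated size. On each component of $\mathbb R\setminus Z$, any two slopes of $\psi$ differ by less than $\delta/2$.

Fix $s$, put $r=\operatorname{dist}(s,Z)$, and let $J$ attain the maximum defining $\psi(s)$. Since $h_J$ is a subgradient of $\psi$ at $s$,
$$
\psi(s\pm r)\le\psi(s)\pm rh_J+r\delta/2.
$$
If $|h_{J'}-h_J|\ge\delta$, use this inequality with the sign of $h_{J'}-h_J$. It gives
$$
\log|p_{J'}|+sh_{J'}\le\psi(s)-r\delta/2.\tag{3.3}
$$

Now write $2^{sH}\mathcal L$ as a graph $\{z\mid z_{J^c}=Ez_J\}$. By Cramer's rule, $|E_{ef}|$ is the absolute ratio of its Plücker coordinates at $J\cup\{e\}\setminus\{f\}$ and at $J$. By (3.3), $|E_{ef}|\le2^{-r\delta/2}$ whenever $H_{ee}\ne H_{ff}$.

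For $z$ in the graph, the distance from $Hz$ to the graph is at most $\|(H_{J^c}E-EH_J)z_J\|$. Therefore
$$
\omega(H,2^{sH}\mathcal L)\le\|H_{J^c}E-EH_J\|\le2qd\cdot2^{-r\delta/2}.\qquad∎
$$

### 3.2. Locating the nodes

Fix integers $N,d\ge1$. In this subsection, $K$ denotes a number of the form $2^{\operatorname{poly}(N,d)}$, which may increase from one occurrence to the next. It never depends on any other data.

Let $\mathcal P$ be the space of real polynomials of degree at most $d$. A polynomial $g$ has its coefficients as coordinates, and a functional $\nu\in\mathcal P^*$ has the coordinates $\nu(T^j)$, $0\le j\le d$. On $(\mathcal P\times\mathcal P^*)^N$, consider the quadratic form
$$
Q\big((g_i,\nu_i)_{i\le N}\big):=\sum_{i=1}^N\nu_i(g_i).
$$

**Proposition 3.2.** *Let $\mathcal W\subseteq(\mathcal P\times\mathcal P^*)^N$ be an affine subspace such that $Q(z-z')=0$ for all $z,z'\in\mathcal W$. Suppose that $\mathcal W$ contains a point $z^*=(g_i^*,\,w_i\operatorname{ev}_{t_i})_{i\le N}$ with*
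$$
t_i\in[-1,1],\qquad g_i^*\ge0\text{ on }\mathbb R,\qquad w_i\,g_i^*(t_i)=\mu.
$$
*Suppose also that $\mu$ and all $w_i$ lie in $[2^{-R},2^R]$, and that all coefficients of the $g_i^*$ have absolute value at most $2^R$, where $R\ge2$.*

*Then there is a circuit of size $\operatorname{poly}(N,d,\log R)$ which, on input a given basis of $\mathcal L:=\operatorname{span}(\{1\}\times\mathcal W)$, outputs the endpoints of intervals $I_i\ni t_i$ of positive length such that*
$$
w_i\,g_i^*(t)\le(d+1)3^d\mu\qquad\text{for all }t\in I_i.
$$

The rest of this subsection proves the proposition. We work in $\mathbb R\times(\mathcal P\times\mathcal P^*)^N=\mathbb R^q$, where $q=1+2N(d+1)$, with coordinates $z_0,g_{ij},\nu_{ij}$.

**Translations.** Define an operator $\partial_i$ by
$$
(\partial_ig)_{ij}=(j+1)g_{i,j+1},\qquad(\partial_i\nu)_{ij}=-j\,\nu_{i,j-1},
$$
with $g_{i,d+1}=0$ and all other coordinates of the image equal to zero. These operators commute. For $c\in\mathbb R^N$, put $\partial_c=\sum_ic_i\partial_i$. Then $\partial_c^{d+1}=0$ and $\|\partial_c\|_2\le d\|c\|_\infty$.

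The map $\exp(\partial_c)$ sends $g_i(T)$ to $g_i(T+c_i)$, and sends $\operatorname{ev}_a$ in the $i$th factor to $\operatorname{ev}_{a-c_i}$. It preserves $Q$ and $z_0$.

**Scales.** Write $g_i^*(T)=\sum_ja_{ij}(T-t_i)^j$, and set
$$
s_0:=-\log\max_{i,j}w_i|a_{ij}|,\qquad s_1:=-\log\mu.
$$
Since $w_ia_{i0}=\mu$, we have $0\le s_1-s_0=O(R+d)$. For $s\in[s_0,s_1]$, define
$$
\rho_i(s):=\min\Big\{1,\ \min_{j\ge1,\ a_{ij}\ne0}\Big(\frac{2^{-s}}{w_i|a_{ij}|}\Big)^{1/j}\Big\},\qquad
\gamma_i(s):=\max_{0\le j\le d}|a_{ij}|\,\rho_i(s)^j.
$$
Then $\rho_i(s_0)=1$ and $w_i\gamma_i(s)\le2^{-s}$. Moreover,
$$
\rho_i(s')\ge2^{-(s'-s)}\rho_i(s)\qquad\text{for }s'\ge s.\tag{3.4}
$$

Each $\log\rho_i$ is a minimum of at most $d+1$ affine functions. So $[s_0,s_1]$ is a union of at most $Nd+1$ closed intervals, called *phases*, on which all the $\log\rho_i$ are affine. In a given phase, each index $i$ is of one of two kinds.

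- It is *idle* if $\rho_i\equiv1$. Then $\gamma_i$ is constant.
- Otherwise it is *active*. Then, for some $k_i\in\{1,\dots,d\}$, throughout the phase,
$$
\gamma_i(s)=|a_{ik_i}|\,\rho_i(s)^{k_i}=2^{-s}/w_i.\tag{3.5}
$$

Let $D(s)$ be the diagonal matrix that fixes $z_0$, multiplies $g_{ij}$ by $\rho_i(s)^j/\gamma_i(s)$, and multiplies $\nu_{ij}$ by $1/(w_i\rho_i(s)^j)$. The logarithms of its entries are $O(d(R+d))$ in absolute value. With $t=(t_1,\dots,t_N)$, put
$$
\mathcal L_s:=D(s)\exp(\partial_t)\,\mathcal L.
$$

Within a phase, $D(s')=2^{(s'-s)H}D(s)$ for a fixed diagonal matrix $H$. For active $i$, its entries are $1-j/k_i$ at $g_{ij}$ and $j/k_i$ at $\nu_{ij}$. All its other entries are zero. Direct calculation gives
$$
D(s)\,\partial_i\,D(s)^{-1}=\frac{\partial_i}{\rho_i(s)},\qquad
\exp(\partial_c)\,H\exp(-\partial_c)=H-\sum_{i\text{ active}}\frac{c_i}{k_i}\,\partial_i.\tag{3.6}
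$$
The second identity holds because $[\partial_i,H]$ equals $-\partial_i/k_i$ for active $i$ and vanishes for idle $i$.

By Lemma 3.1, $H$ almost preserves $\mathcal L_s$ away from a few exceptional scales. The next lemma shows that a translation of the active nodes never does. This is where nonnegativity is used.

**Lemma 3.3.** *If $s$ lies in a phase and $\xi\in\mathbb R^N$ is supported on its active indices, then*
$$
\omega(\partial_\xi,\mathcal L_s)\ge\|\xi\|_\infty/K.
$$

*Proof.* We may assume $\|\xi\|_\infty=|\xi_\ell|=1$. Write $\omega=\omega(\partial_\xi,\mathcal L_s)$, and note that $\omega\le K$.

The subspace $\mathcal L_s$ contains the image of $(1,z^*)$, namely
$$
\hat z=\big(1,(\hat g_i,\operatorname{ev}_0)_{i\le N}\big),\qquad\hat g_i(T)=g_i^*(t_i+\rho_i(s)T)/\gamma_i(s).
$$
Every $\hat g_i$ is nonnegative on $\mathbb R$ and has coefficients in $[-1,1]$. By (3.5), the coefficient of $T^{k_\ell}$ in $\hat g_\ell$ is $\pm1$.

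Lagrange interpolation at equally spaced points bounds each coefficient of a polynomial in $\mathcal P$ by $(d+1)d^d$ times its maximum modulus on $[-1,1]$. Apply this to $\hat g_\ell(UT)$ with $U=(2N+1)(d+1)d^d$. Since $k_\ell\ge1$, there is a real $u$ with
$$
|u|\le U\qquad\text{and}\qquad\hat g_\ell(u)\ge2N+1.
$$

Put $\lambda_i=2^sw_i\gamma_i(s)$. Then $0<\lambda_i\le1$ and $\lambda_\ell=1$. The hypothesis on $\mathcal W$ says that the quadratic form
$$
Q_s(z):=\sum_i\lambda_i\,\nu_i(g_i)
$$
vanishes on $\mathcal L_s\cap\{z_0=0\}$. For $z:=\exp(u\partial_\xi)\hat z-\hat z$, on the other hand,
$$
-Q_s(z)=\sum_i\lambda_i\big(\hat g_i(u\xi_i)+\hat g_i(-u\xi_i)-2\hat g_i(0)\big)\ge\hat g_\ell(u)-2N\ge1.\tag{3.7}
$$

By (3.1) and induction, $\operatorname{dist}(\partial_\xi^j\hat z,\mathcal L_s)\le jd^{j-1}\sqrt q\,\omega$. The exponential series stops at degree $d$. Hence $\|z\|\le K$, and some $z'\in\mathcal L_s$ satisfies $\|z-z'\|\le K\omega$.

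Since $z_0=0$, we have $|z'_0|\le K\omega$. The vector $z''=z'-z'_0\hat z$ thus lies in $\mathcal L_s\cap\{z_0=0\}$ and is within $K\omega$ of $z$. By (3.7),
$$
1\le|Q_s(z)-Q_s(z'')|\le(\|z\|+\|z''\|)\,\|z-z''\|\le K\omega.\qquad∎
$$

Call $c\in\mathbb R^N$ *accurate at scale $s$* if $|c_i-t_i|\le\rho_i(s)$ for all $i$. The matrix $H$ generates dilations about the unknown nodes. We improve an accurate $c$ by looking for the centers of dilation that best preserve the constraints.

**Algorithm 1 (refinement of the nodes).**

*Input:* a basis of $\mathcal L$, and a vector $c$ that is accurate at scale $s$.

*Built into the circuit:* the active set, the integers $k_i$, and the diagonal matrix $\tilde D$ obtained by rounding each entry of $D(s)$ down to a power of two.

1. Compute the orthogonal projector onto $\mathcal L':=\tilde D\exp(\partial_c)\mathcal L$.
2. Find a vector $\hat x$, indexed by the active set, that minimizes $\omega(A(x),\mathcal L')$, where
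$$
A(x):=H-\sum_{i\text{ active}}\frac{x_i}{k_i}\,\tilde D\partial_i\tilde D^{-1}.
$$
3. Output $c_i^+=c_i-\hat x_i$ for active $i$, and $c_i^+=c_i$ for idle $i$.

Step 2 is a linear least squares problem. By (C1) and (C2), the algorithm is a circuit of size $\operatorname{poly}(N,d,\log R)$.

**Lemma 3.4.** *For every active $i$, the output of Algorithm 1 satisfies*
$$
|c_i^+-t_i|\le K\,\omega(H,\mathcal L_s)\,\rho_i(s).
$$

*Proof.* Write $D=D(s)$ and $\eta_i=(c_i-t_i)/\rho_i(s)$, so that $\|\eta\|_\infty\le1$. By (3.6), the matrix
$$
B:=\tilde D\exp(\partial_{c-t})D^{-1}=\tilde DD^{-1}\exp(\partial_\eta)
$$
satisfies $\|B\|_2,\|B^{-1}\|_2\le2e^d$. Also $\mathcal L'=B\mathcal L_s$ and $BHB^{-1}=A(x^*)$, where $x_i^*=c_i-t_i$.

By (3.2), $\omega(A(x^*),\mathcal L')\le K\omega(H,\mathcal L_s)$. The same bound holds for the minimizer $\hat x$, so
$$
\omega\big(A(x^*)-A(\hat x),\mathcal L'\big)\le K\,\omega(H,\mathcal L_s).
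$$
Using (3.6) again,
$$
B^{-1}\big(A(x^*)-A(\hat x)\big)B=\partial_\xi,\qquad
\xi_i=\frac{\hat x_i-x_i^*}{k_i\rho_i(s)}=\frac{t_i-c_i^+}{k_i\rho_i(s)}
$$
for active $i$, with $\xi_i=0$ for idle $i$. Now (3.2) and Lemma 3.3 give $\|\xi\|_\infty\le K\omega(H,\mathcal L_s)$. ∎

*Proof of Proposition 3.2.* The vector $c=0$ is accurate at scale $s_0$. We construct a vector that is accurate at scale $s_1$.

In each phase, $\mathcal L_s$ is the image of a fixed subspace under $2^{sH}$. Cut the phase at the points supplied by Lemma 3.1. In total this gives $\operatorname{poly}(N,d)$ intervals. Let $[a,b]$ be one of them. Suppose that $c$ is accurate at a scale $s\in[a,b)$, and put $r=\min\{s-a,b-s\}$. By Lemmas 3.1 and 3.4, Algorithm 1 gives
$$
|c_i^+-t_i|\le K\,2^{-r/(2d^2)}\rho_i(s)\qquad\text{for active }i.
$$

We remove the factor $K$ by building polynomially many further digits into the circuit. Let $2^{e_i}$ be the largest power of two not exceeding $2^{-1-r/(2d^2)}\rho_i(s)$. There is an integer $m_i$ with $|m_i|\le4K+1$ such that
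$$
|c_i^++m_i2^{e_i}-t_i|\le2^{e_i}.
$$
Since $|e_i|=O(R+d)$, this correction costs $\operatorname{poly}(N,d,\log R)$ operations by (C1). Idle coordinates need no correction, because their radii remain equal to one. By (3.4), the corrected vector is accurate at scale
$$
s':=\min\Big\{b,\ s+1+\frac r{2d^2}\Big\}.
$$

While $s$ is in the first half of $[a,b]$, each step that does not reach $b$ multiplies $s-a+2d^2$ by $1+1/(2d^2)$. In the second half, each step multiplies $b-s$ by at most $1-1/(2d^2)$, and $b$ is reached as soon as $b-s\le1$. Thus $O(d^2\log(2+b-a))$ steps cross the interval. Since $b-a=O(R+d)$, a circuit of size $\operatorname{poly}(N,d,\log R)$ produces a vector $c$ that is accurate at scale $s_1$.

Finally, let $r_i$ be a power of two in $[\rho_i(s_1),2\rho_i(s_1))$, and output $I_i=[c_i-r_i,c_i+r_i]$. This interval contains $t_i$, and each $t\in I_i$ satisfies $|t-t_i|\le3\rho_i(s_1)$. Therefore
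$$
w_i\,g_i^*(t)\le(d+1)3^d\,w_i\gamma_i(s_1)\le(d+1)3^d\mu.\qquad∎
$$

### 3.3. Central solutions

*Proof of Theorem 1.5.* We apply Proposition 3.2 with $N=n$ and $d=2n$, so that $K=2^{\operatorname{poly}(n)}$.

*Step 1: nodes and weights.* Assign each block one of its admissible kinds. For any $X,S$ satisfying the linear equations of (P)–(D), put
$$
(M_j,G_j):=\begin{cases}(X_j,S_j)&\text{for a moment block},\\(S_j,X_j)&\text{for a Gram block}.\end{cases}
$$
In both cases $M_j$ is Hankel. Let $M_j^*,G_j^*$ be these matrices at the central solution, so that $G_j^*=\mu(M_j^*)^{-1}$. By Proposition 2.2,
$$
M_j^*=\sum_{i\in J_j}w_i\,v_i(t_i)v_i(t_i)^T,\qquad |J_j|=n_j,\quad w_i>0,\quad t_i\in[-1,1],\tag{3.8}
$$
where the sets $J_j$ partition $\{1,\dots,n\}$. Here $v_i(T)$ is either $(1,T,\dots,T^{n_j-1})^T$ or its reversal. The reversal lets us replace a node outside $[-1,1]$ by its reciprocal, after rescaling its weight.

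For $i\in J_j$, put $g_i^*(T)=v_i(T)^TG_j^*v_i(T)$. This polynomial is positive on $\mathbb R$. The matrix $V$ with columns $\sqrt{w_i}\,v_i(t_i)$, $i\in J_j$, is square and satisfies $VV^T=M_j^*$. Hence $V^TG_j^*V=\mu I$, and in particular $w_ig_i^*(t_i)=\mu$.

We have $\mu\in[\kappa^{-2},\kappa^2]$ and $g_i^*(t_i)\in[\kappa^{-1},n\kappa]$. The coefficients of $g_i^*$ are at most $n\kappa$ in absolute value. So the bounds required in Proposition 3.2 hold with $R=O(\log(n\kappa))$.

*Step 2: the affine space.* Let $\mathcal W$ be the set of all $(g_i,\nu_i)_{i\le n}$ for which some solution of the linear equations of (P)–(D) satisfies, for every $j$,
$$
M_j=\sum_{i\in J_j}\nu_i(v_iv_i^T),\qquad g_i=v_i^TG_jv_i\quad(i\in J_j).
$$
The functional $\nu_i$ is applied entrywise, and no positivity is imposed. By (3.8), $\mathcal W$ contains $(g_i^*,w_i\operatorname{ev}_{t_i})_{i\le n}$. For the difference of two points of $\mathcal W$, orthogonality of the primal and dual directions gives
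$$
\sum_i\Delta\nu_i(\Delta g_i)=\sum_j\langle\Delta M_j,\Delta G_j\rangle=\langle\Delta X,\Delta S\rangle=0.
$$

By (C2), a basis of $\operatorname{span}(\{1\}\times\mathcal W)$ is computed from the data in $\operatorname{poly}(n)$ operations. Proposition 3.2 now gives intervals $I_i\ni t_i$ on which $w_ig_i^*\le K\mu$, by a circuit of size $\operatorname{poly}(n,\log\log\kappa)$.

*Step 3: a coarse approximation.* Let $\tau_{i0},\dots,\tau_{id}$ be equally spaced points of $I_i$, including its endpoints. Let $\tilde w_i$ be a power of two in $[w_i,2w_i)$, and compute
$$
\tilde M_j:=\sum_{i\in J_j}\tilde w_i\sum_{\ell=0}^dv_i(\tau_{i\ell})v_i(\tau_{i\ell})^T.
$$

By Lagrange interpolation, $v_i(t_i)$ is a linear combination of the $v_i(\tau_{i\ell})$ with coefficients of absolute value at most $d^d$. The Cauchy–Schwarz inequality then gives $M_j^*\preceq K\tilde M_j$.

Conversely, $vv^T\preceq(v^TM^{-1}v)M$ for every vector $v$ and every $M\succ0$. So for $\tau\in I_i$,
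$$
w_i\,v_i(\tau)v_i(\tau)^T\preceq\frac{w_i\,g_i^*(\tau)}\mu\,M_j^*\preceq KM_j^*.
$$
We conclude that
$$
K^{-1}M_j^*\preceq\tilde M_j\preceq KM_j^*.\tag{3.9}
$$

*Step 4: refinement.* Factor $\tilde M_j=U\Lambda U^T$. Let $B_j$ be the product of $U$ and the diagonal matrix obtained by rounding the entries of $\Lambda^{1/2}$ down to powers of two. These powers are built in, and their exponents are at most $\log(K\kappa)$ in absolute value.

By (3.9), the eigenvalues of $F_j:=B_j^{-1}M_j^*B_j^{-T}$ lie in $[1/K,K]$. Hence there is a symmetric dyadic matrix $\hat F_j$, with entries of $\operatorname{poly}(n)$ bits, such that $\operatorname{err}(\hat F_j,F_j)\le1/(100n)$. Build it in and compute $\hat M_j=B_j\hat F_jB_j^T$. Then $\operatorname{err}(\hat M_j,M_j^*)\le1/(100n)$.

Put $Y_j=\hat M_j$ for a moment block and $Y_j=\mu\hat M_j^{-1}$ for a Gram block. Inversion at most doubles such a small relative error, so $\operatorname{err}(Y,X(\mu))\le1/10$. Applying Lemma 2.3 a total of $O(\log\log(1/\epsilon))$ times finishes the proof. ∎

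### 3.4. Limit point of the central path

*Proof of Theorem 1.6.* Write $z=(X,y,S)$ and $\Phi(z)=(z,f(z))$, taking $f=0$ for part 1. Let $z(\mu)$ be the central solution and $z^{**}$ its limit. Put $\epsilon=2^{-2^k}$. We choose two further parameters by Proposition 2.1.

First, consider the set of $\bar\mu>0$ such that
$$
\|\Phi(z(\mu'))-\Phi(z(\mu''))\|\le\epsilon/2\qquad\text{for all }\mu',\mu''\in(0,\bar\mu].
$$
Since the path converges, this is a nonempty interval with left endpoint zero. It is defined by a universal formula of length $\operatorname{poly}(L,k)$. It therefore contains $\mu:=2^{-2^{p_1(L,k)}}$ for a fixed polynomial $p_1$. In particular, $\|\Phi(z(\mu))-\Phi(z^{**})\|\le\epsilon/2$.

Second, for this $\mu$, consider the set of $\eta>0$ such that every feasible $z$ with
$$
\|XS-\mu I\|\le\eta\tag{3.10}
$$
satisfies $\|\Phi(z)-\Phi(z(\mu))\|\le\epsilon/2$. Under Assumption 1.2, the feasible triples with $\langle X,S\rangle$ at most a given constant form a compact set. Also, $z(\mu)$ is the only feasible triple with $XS=\mu I$. So this set is again a nonempty interval with left endpoint zero, defined by a universal formula of polynomial length. It contains $\eta:=2^{-2^{p_2(L,k)}}$ for a fixed polynomial $p_2$.

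With these choices,
$$
\text{every feasible }z\text{ satisfying (3.10) has }\|\Phi(z)-\Phi(z^{**})\|\le\epsilon.\tag{3.11}
$$

The number
$$
\kappa:=4+(1+1/\mu)\big(\operatorname{tr}X(\mu)+\operatorname{tr}S(\mu)\big)
$$
is admissible in Theorem 1.5, and Proposition 2.1 gives $\log\log\kappa\le\operatorname{poly}(L,k)$. Apply Theorem 1.5 with relative error $\eta/(3\kappa^2)$, and compute its inputs by circuits. We obtain a circuit without inputs, of size $\operatorname{poly}(L,k)$, whose output is strictly feasible and satisfies (3.10). By (3.11), this proves part 1.

For part 2, the number $f(z^{**})$ is the unique real $a$ such that
$$
(\forall\delta>0)\ (\exists\mu',z)\qquad0<\mu'<\delta,\quad z=z(\mu'),\quad|f(z)-a|<\delta.
$$
By Proposition 2.1, we can fix $k=\operatorname{poly}(L)$ so that either $f(z^{**})=0$ or $|f(z^{**})|>2\epsilon$.

The certificate is the circuit just constructed. Using (C3), the verifier checks the linear equations, the positivity of the leading principal minors of $X$ and $S$, and the square of (3.10). It then compares $f(z)$ with $\pm\epsilon$. By (3.11), every circuit that passes these checks yields the true sign of $f(z^{**})$. The same certificate thus serves both for a prescribed sign and for its negation. ∎

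### 3.5. Exact feasibility

*Proof of Theorem 1.7.* Let $G\in\mathbb S$ be a positive definite integer matrix with Hankel blocks, for instance $(2n)!$ times a Hilbert matrix in each block. Apply Proposition 2.1 to the set of values of $\langle G,X\rangle$ on the solutions of the system, and likewise on its positive definite solutions. This gives an integer $\Gamma=2^{2^{\operatorname{poly}(L)}}$ with the following property: if there is a solution of either kind, then there is one of the same kind with $\langle G,X\rangle<\Gamma$.

Keep an independent set of equations stating that the moment blocks are Hankel. Relax all the other equations, and consider
$$
\min\ \sum_{i\ge1}(u_i+u_i')\quad\text{subject to}\quad
\langle A^i,X\rangle+u_i-u_i'=b_i,\qquad\langle G,X\rangle+u_0=\Gamma,
$$
with $X\succeq0$ and $u_0,u_i,u_i'\ge0$.

This is a Hankel problem of length $\operatorname{poly}(L)$, and its equations are independent. A small positive multiple of $G$ extends to a strictly feasible primal point. Giving the last equation the multiplier $-1$, and all others the multiplier $0$, produces a strictly feasible dual point. So Assumption 1.2 holds.

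The minimum is attained, and it is zero exactly when the original system is feasible. It equals the objective value at the limit point. Theorem 1.6(2) therefore proves the first assertion.

Suppose next that the system has a positive definite solution. Omit $u_i,u_i'$ for $i\ge1$, use the zero objective, and delete redundant equations while keeping the Hankel ones. Assumption 1.2 again holds, by the choice of $\Gamma$. Theorem 1.6(1), with $k=1$, gives the required circuit.

It remains to prove the assertion about $\mathbf{NP}$. PosSLP reduces to its complement, since an integer $x$ is positive exactly when $1-x$ is not. If PosSLP is in $\mathbf{NP}$, it is therefore in $\mathbf{NP}\cap\mathbf{coNP}$, and then $\mathbf{NP}^{\mathrm{PosSLP}}=\mathbf{NP}$.

For the converse we use the reduction of Tarasov and Vyalyi [14], in a form that shows the block sizes. The identities
$$
2xy=(x+y)^2-x^2-y^2,\qquad(a-b)^2=2a^2+2b^2-(a+b)^2
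$$
express the output of a division-free circuit as $a-b$, where $a$ and $b$ are computed from $0$ and $1$ by linearly many additions, halvings and squarings. Replace each such gate by the inequality $x_i\ge x_j+x_k$, $2x_i\ge x_j$ or $x_i\ge x_j^2$. By monotonicity, $a$ and $b$ are the minima of strictly feasible problems with blocks of size at most two.

By strong duality, $b$ is also the attained maximum of a dual problem with blocks of size at most two. Hence $a\le b$ if and only if some feasible point of the problem for $a$ has objective value at most that of some feasible point of this dual. This is a Hankel system, so PosSLP reduces to Hankel feasibility. ∎

## 4. Concluding remarks and future research

For Hankel problems, exponential bit length and exponential algebraic degree do not prevent short exact certificates. Circuits of polynomial size approximate the limit point well enough to determine signs at it. Placing feasibility in $\mathbf{NP}\cap\mathbf{coNP}$ is then exactly as hard as doing so for PosSLP. Two questions remain.

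**Finding the circuits.** Our circuits contain the orders of magnitude of the weights and Taylor coefficients, together with polynomially many digits for each step. A polynomial-time method for finding these with a PosSLP oracle would place Hankel feasibility in $\mathbf P^{\mathrm{PosSLP}}$.

**General blocks.** Lemma 3.1 holds for every subspace, but the proof of Lemma 3.3 uses the fact that a node moves on a line. To see what changes for a general block of size three, take $X=e_1e_1^T$ and $S=e_3e_3^T$. Let $U$ be unit lower triangular with $U_{21}=p$, $U_{32}=q$ and $U_{31}=r$. The analogue of the expression in (3.7) is
$$
-\big\langle UXU^T-X,\ U^{-T}SU^{-1}-S\big\rangle=r^2+(r-pq)^2.
$$
It vanishes on two lines, so it does not control both $p$ and $q$. Extending Theorem 1.5 to arbitrary SDO requires a way around this degeneracy. The proofs in Sections 3.4 and 3.5 would then carry over and settle Problem 1.1 in full.
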